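\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Baxter permutations with fixed entries]{Enumeration of Baxter permutations which contain fixed entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an explicit formula for the number of Baxter permutations $\sigma$ of size $n$ with $\sigma(i)=j$, and we show that Baxter permutations with any given number of fixed entries are counted by multiple binomial sums. From the formula we obtain the order of magnitude of the probability that $\sigma(i)=j$ for all $n,i,j$, and its pointwise limit shape.
\end{abstract}

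\maketitle
\noindent{\small {\it Mathematics Subject Classification}: 05A05; 05A15, 05A16, 60C05}

\section{Introduction}

Consider a word with distinct integer letters. It is called a \emph{Baxter word} if it cannot be written as $\cdots x\cdots uv\cdots y\cdots$ with $u,v$ adjacent and
\[
v<x<y<u\qquad\text{or}\qquad u<y<x<v .
\]
These two forbidden patterns are denoted by $2\text{-}41\text{-}3$ and $3\text{-}14\text{-}2$. A \emph{Baxter permutation} of size $n$ is a Baxter word $\sigma(1)\cdots\sigma(n)$ on the letters $1,\dots,n$. We identify it with the set of its \emph{entries} $(i,\sigma(i))$ in the plane. It is well known that the class of Baxter permutations is invariant under the eight symmetries of the square (see \cite{BBF,Dilks}).

The total number of these permutations was found by Chung, Graham, Hoggatt and Kleiman \cite{CGHK}: \emph{There are
\[
B_n=\frac{2}{n(n+1)^2}\sum_{k=1}^{n}\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}
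\]
Baxter permutations of size $n$.} Bijections with triples of non-intersecting lattice paths explain this formula (see \cite{FFNO}).

We are concerned with the finer problem of counting those which contain a fixed entry $(i,j)$, or several fixed entries. Following work of Miner and Pak \cite{MP}, Dokos and Pak \cite{DP} solved the problem with one entry for the subclass of doubly alternating Baxter permutations, and deduced the asymptotics of the probability that $\sigma(i)=j$. In their last section they asked for this limit shape for all Baxter permutations, and noted that the known bijections do not seem to yield usable formulas. Borga, Holden, Sun and Yu \cite{BHSY} have since found the limit shape in the sense of weak convergence, by means of Liouville quantum gravity. To our knowledge, neither a formula for finite $n$ nor the asymptotics of the individual probabilities was known.

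An entry $(i,j)$ divides the other entries into four quadrants. Let $n_1,n_2,n_3,n_4$ be the numbers of entries to its south-west, north-west, north-east and south-east, so that
\begin{equation}\label{ij}
n=n_1+n_2+n_3+n_4+1,\qquad i=n_1+n_2+1,\qquad j=n_1+n_4+1 .
\end{equation}
We write $N(n_1,n_2,n_3,n_4)$ for the number of Baxter permutations of size $n$ which contain $(i,j)$ and have these quadrant sizes. For integers $0\le r<n$ and $m\ge0$ put
\begin{equation}\label{T}
T_n(r,m)=\sum_{q=1}^{n-r}\det\begin{pmatrix}
\binom{n-r-1}{q-1}&\binom{n-r-1}{q}&\binom{n-r+m}{q+m+1}\\[4pt]
\binom{n-1}{q-1}&\binom{n-1}{q}&\binom{n+m}{q+m+1}\\[4pt]
\binom{n-1}{q-2}&\binom{n-1}{q-1}&\binom{n+m}{q+m}
\end{pmatrix}.
\end{equation}
Moreover, put $T_n(n,m)=\binom{n+m}{m}$ for $n\ge0$, and $T_n(r,m)=0$ for $r>n$. Our enumerative results are Theorems~\ref{th:one} and~\ref{th:many}.

\begin{theo}\label{th:one}
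For all non-negative integers $n_1,n_2,n_3,n_4$ we have
\begin{equation}\label{trace}
N(n_1,n_2,n_3,n_4)=\sum_{r_1,r_2,r_3,r_4\ge0}T_{n_1}(r_1,r_2)\,T_{n_2}(r_2,r_3)\,T_{n_3}(r_3,r_4)\,T_{n_4}(r_4,r_1).
\end{equation}
Hence the number of Baxter permutations of size $n$ with $\sigma(i)=j$ equals
\[
\sum_{a=\max(0,\,i+j-n-1)}^{\min(i,j)-1}N(a,\;i-1-a,\;n+1-i-j+a,\;j-1-a).
\]
\end{theo}

For $n=5$, where $B_5=92$, these numbers form the matrix
\[
\left(\begin{smallmatrix}
22&17&14&17&22\\17&19&20&19&17\\14&20&24&20&14\\17&19&20&19&17\\22&17&14&17&22
\end{smallmatrix}\right).
\]

For several entries we use the following notion of Bostan, Lairez and Salvy \cite{BLS}. The \emph{binomial sums} are the smallest algebra of functions of integer variables which contains the Kronecker delta, the geometric sequences and the binomial coefficient, and which is closed under affine substitutions and under summation between affine bounds. It contains the indicator function of every linear inequality with integer coefficients. It is shown in \cite{BLS} that a sequence in one variable is a binomial sum if and only if its generating function is the diagonal of a rational power series, and that such a sequence is P-recursive.

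\begin{theo}\label{th:many}
Fix $d\ge1$. The number of Baxter permutations of size $n$ with $\sigma(i_1)=j_1,\dots,\sigma(i_d)=j_d$ is a binomial sum in $n,i_1,j_1,\dots,i_d,j_d$.

Consequently, let $\occ_\pi(\sigma)$ be the number of occurrences of a classical pattern $\pi$ in $\sigma$. For every $\pi$ and every integer $q\ge1$, the sum of $\occ_\pi(\sigma)^q$ over all Baxter permutations of size $n$ is P-recursive in $n$, and its generating function is the diagonal of a rational power series.
\end{theo}

The proof constructs the binomial sum. In particular, for fixed $d$ these numbers can be computed in time polynomial in $n$.

\bigskip

Theorem~\ref{th:one} is explicit enough to describe a random Baxter permutation entry by entry. Let $\PP_n$ be the uniform distribution on Baxter permutations of size $n$. We write $A\asymp A'$ if $A/A'$ lies between two positive absolute constants.

\begin{theo}\label{th:order}
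With the notation \eqref{ij}, we have for all $n_1,n_2,n_3,n_4\ge0$
\begin{equation}\label{order1}
\frac{N(n_1,n_2,n_3,n_4)}{B_n}\asymp\frac{n^4\,(n_1+1)(n_2+1)(n_3+1)(n_4+1)}{\bigl(i\,j\,(n+1-i)(n+1-j)\bigr)^{5/2}} .
\end{equation}
Furthermore,
\begin{equation}\label{order2}
\PP_n(\sigma(i)=j)\asymp\frac{i^{1/2}}{j^{3/2}}\qquad\text{for all }1\le i\le j\le\frac{n+1}{2}.
\end{equation}
\end{theo}

By symmetry, \eqref{order2} covers every position in the square. To state the limit, we define for positive arguments
\begin{align*}
\kappa_t(u,v)&=\frac1{t^2}\,e^{-(u^2-uv+v^2)/(3t)}\Bigl(e^{-uv/t}-1+\frac{uv}{t}\Bigr),\\
J(t_1,t_2,t_3,t_4)&=\frac{\sqrt3}{144\,\pi^3}\int_{(0,\infty)^4}\kappa_{t_1}(u_1,u_2)\kappa_{t_2}(u_2,u_3)\kappa_{t_3}(u_3,u_4)\kappa_{t_4}(u_4,u_1)\,du .
\end{align*}
For $0<x,y<1$ we set
\[
p(x,y)=\int_{\max(0,x+y-1)}^{\min(x,y)}J(z,\,x-z,\,1-x-y+z,\,y-z)\,dz ,
\]
and we set $p=0$ on the four open sides of the unit square.

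\begin{theo}\label{th:limit}
If $n\to\infty$ and $n_k/n\to t_k>0$ for $k=1,2,3,4$, then
\begin{equation}\label{limit1}
n^2\,N(n_1,n_2,n_3,n_4)/B_n\longrightarrow J(t_1,t_2,t_3,t_4).
\end{equation}
If $n\to\infty$ and $(i/n,j/n)$ tends to a point $(x,y)\in[0,1]^2$ which is not a corner, then
\begin{equation}\label{limit2}
n\,\PP_n(\sigma(i)=j)\longrightarrow p(x,y).
\end{equation}
The function $p$ is a probability density. It is continuous away from the corners, and $p(x,y)\asymp x^{1/2}y^{-3/2}$ for $0<x\le y\le1/2$.
\end{theo}

This solves the problem of Dokos and Pak in the pointwise form in which they solved it for their subclass. The density $p$ itself is not new. Borga and Maazoun \cite{BM} proved that random Baxter permutations converge to a random measure, the Baxter permuton. By \cite[Theorem~1.3]{BHSY} its expectation has a density given by the same integral, with the $u_k$ rescaled and up to a normalising constant (see also the survey \cite{BFW}). Those results concern sums of $\PP_n(\sigma(i)=j)$ over macroscopic rectangles, and they imply neither \eqref{order2} nor \eqref{limit2}. We do not use them, so that we also obtain an elementary derivation of the density, constant included. For two or more fixed entries we have Theorem~\ref{th:many}, but we do not prove a limit theorem.

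\bigskip

The proofs start by cutting a permutation at the fixed entry. In Section~\ref{sec:cut} we show that the pieces are arbitrary Baxter permutations, and that the number of ways to reassemble them depends only on their numbers of records (Lemmas~\ref{glue} and~\ref{quad}). This is a finite counterpart of the decomposition of a quantum sphere into four disks in \cite{BHSY}. Each piece is then described by a walk in the quarter plane. In Section~\ref{sec:det} we count these walks by determinants and obtain Theorem~\ref{th:one}. In Section~\ref{sec:many} we iterate the cutting to prove Theorem~\ref{th:many}, and Section~\ref{sec:asym} contains the asymptotic analysis.

\section{From a fixed entry to four quadrants and lattice walks}\label{sec:cut}

A letter is an \emph{LR-maximum} of a word if it is larger than all letters to its left, and an \emph{RL-maximum} if it is larger than all letters to its right. LR-minima and RL-minima are defined in the same way. A \emph{factor} is a subword of consecutive letters.

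Let $p$ be a letter of a word $\sigma$. Let $\alpha$ be the subword of the letters $\le p$, and $\beta$ the subword of the letters $\ge p$. We divide $\alpha$ into \emph{blocks} by cutting in front of every LR-maximum and behind every RL-maximum. Thus $p$ is a block by itself, each block to the left of $p$ begins with an LR-maximum, and each block to the right of $p$ ends with an RL-maximum. We divide $\beta$ in the same way, using minima.

\begin{lem}\label{glue}
The word $\sigma$ is Baxter if and only if $\alpha$ and $\beta$ are Baxter and each of their blocks is a factor of $\sigma$.

Hence, if Baxter words $\alpha$ and $\beta$ have $\ell$ and $m$ blocks to the left of $p$, and $\ell'$ and $m'$ blocks to the right of $p$, then they arise from exactly $\binom{\ell+m}{m}\binom{\ell'+m'}{m'}$ Baxter words $\sigma$.
\end{lem}

\begin{proof}
Both conditions are invariant under reversing the word and under reversing the order of the alphabet.

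Let $\sigma$ be Baxter. Factors of Baxter words are Baxter. Applying this to the inverse permutation, we see that $\alpha$ and $\beta$ are Baxter. Suppose that some block is not a factor of $\sigma$. By symmetry we may assume that it is a block of $\alpha$ to the left of $p$, and we call its first letter $x$. Some later letter $v$ of this block is immediately preceded in $\sigma$ by a letter $u>p$. Since $v<x<p<u$, the letters $x,u,v,p$ form the pattern $2\text{-}41\text{-}3$, a contradiction.

Conversely, let $\alpha,\beta$ be Baxter and let all blocks be factors. Suppose that $\sigma=\cdots x\cdots uv\cdots y\cdots$ contains a forbidden pattern. By symmetry we may assume $v<x<y<u$. If $u\le p$ or $v\ge p$, then the pattern occurs in $\alpha$ or in $\beta$. Hence $v<p<u$. A half-turn preserves $2\text{-}41\text{-}3$, so we may also assume that $uv$ lies to the left of $p$.

Now $v$ is the first letter of its block, and thus an LR-maximum of $\alpha$. Therefore $x>p$, and $x,u,y$ all belong to $\beta$. Similarly $u$ is the last letter of its block, so the letter $w$ which follows $u$ in $\beta$ is an LR-minimum of $\beta$. This gives $w<x<y<u$. Hence $x,u,w,y$ form a forbidden pattern in $\beta$, a contradiction.

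For the last assertion, the blocks can be shuffled freely on either side of $p$.
\end{proof}

Let $K_n(r,s)$ be the number of Baxter permutations of size $n$ with $r$ LR-maxima and $s$ RL-minima. For $n=0$ we count the empty permutation, with $r=s=0$. A half-turn shows that $K_n(r,s)=K_n(s,r)$. Reversal shows that $K_n(r,s)$ also counts those with $r$ RL-maxima and $s$ LR-minima. We define
\begin{equation}\label{U}
U_n(r,m)=\sum_{s\ge0}K_n(r,s)\binom{s+m}{m}.
\end{equation}

\begin{lem}\label{quad}
Formula \eqref{trace} holds with $U$ in place of $T$.
\end{lem}

\begin{proof}
Let $\gamma_1,\dots,\gamma_4$ be the subwords in the four quadrants of the entry $(i,j)$, numbered as in the introduction. We introduce the following numbers of records.
\[
\begin{array}{c|cccc}
&\gamma_1&\gamma_2&\gamma_3&\gamma_4\\ \hline
r_k&\text{RL-minima}&\text{LR-minima}&\text{LR-maxima}&\text{RL-maxima}\\
s_k&\text{LR-maxima}&\text{RL-maxima}&\text{RL-minima}&\text{LR-minima}
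\end{array}
\]
Apply Lemma~\ref{glue} with $p=j$. Then $\alpha=\gamma_1p\gamma_4$ and $\beta=\gamma_2p\gamma_3$. If both are Baxter, they can be combined in $\binom{s_1+r_2}{r_2}\binom{s_3+r_4}{r_4}$ ways.

Next apply Lemma~\ref{glue} to the inverse of $\alpha$, at the same entry. Adding an entry in a corner neither creates nor destroys a forbidden pattern. So $\alpha$ is determined by arbitrary Baxter permutations $\gamma_1,\gamma_4$ and a shuffle of their blocks. Inversion exchanges LR-maxima with RL-minima and preserves LR-minima and RL-maxima. Hence there are $\binom{s_4+r_1}{r_1}$ such shuffles. In the same way, arbitrary Baxter permutations $\gamma_2,\gamma_3$ give $\binom{s_2+r_3}{r_3}$ choices for $\beta$. With $r_5=r_1$ we obtain
\[
N(n_1,n_2,n_3,n_4)=\sum_{r_1,s_1,\dots,r_4,s_4}\ \prod_{k=1}^4K_{n_k}(r_k,s_k)\binom{s_k+r_{k+1}}{r_{k+1}} ,
\]
and it remains to sum over the $s_k$.
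\end{proof}

Lemma~\ref{glue} contains the insertion rule of \cite{CGHK}: a new largest letter can be inserted into a Baxter permutation exactly in front of an LR-maximum or behind an RL-maximum. If the permutation has $x$ LR-maxima and $y$ RL-maxima, then the $x+y$ insertions change these numbers according to
\begin{equation}\label{steps}
(x,y)\to(s,y+1)\quad(1\le s\le x),\qquad (x,y)\to(x+1,s)\quad(1\le s\le y).
\end{equation}
From now on, a \emph{walk} is a walk in $\{x,y\ge1\}$ with the steps \eqref{steps}. The new letter is the first one if and only if the step ends on the line $x=1$, and the last one if and only if the step ends on $y=1$. Note that the walks which stay in $\{x\ge a,\ y\ge b\}$ are exactly the translates of all walks by $(a-1,b-1)$.

\begin{lem}\label{walk}
For $n,r\ge1$, the number $U_n(r,m)$ counts the walks with $n-1$ steps which start in one of the points $(1,1),\dots,(1,m+1)$ and end on the line $x=r$.
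\end{lem}

\begin{proof}
Let $p=m+1$. Consider the Baxter permutations of size $n+p$ which begin with $p$, have $r+1$ LR-maxima, and contain the letters $p,p-1,\dots,1$ in this order. By Lemma~\ref{glue} there are $U_n(r,m)$ of them. By the insertion rule they correspond to the walks with $n$ steps from $(1,m+1)$ to the line $x=r+1$ which never return to $x=1$. The first step of such a walk ends in $(2,s)$ with $1\le s\le m+1$. Delete this step and translate by $(-1,0)$.
\end{proof}

\section{From the walks to a sum of determinants}\label{sec:det}

In this section we count the walks and show that $U=T$. We use the reflection principle in its algebraic form, as in \cite{GZ}. These walks and their relatives were treated in a similar way in \cite{Bou,BFR}. For Section~\ref{sec:many} we also need to keep track of the visits to the boundary.

Let $W_n(x,y;x',y')$ be the total weight of the walks with $n$ steps from $(x,y)$ to $(x',y')$. Here a step has weight $1+\xi$ if it ends on $x=1$, weight $1+\eta$ if it ends on $y=1$, and weight $1$ otherwise. Let $z_1,z_2,z_3$ be variables with $z_1z_2z_3=1$, and put
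\begin{gather*}
S=(1+z_1)(1+z_2)(1+z_3),\\
A_x(z)=\frac{z(1+z)^{x-1}}{1-\xi z},\qquad \bar A_y(z)=\frac{z^{-1}(1+z^{-1})^{y-1}}{1-\eta z^{-1}},\\
\Psi_{x,y}=\det\bigl(A_x(z_k),\ 1,\ \bar A_y(z_k)\bigr)_{k=1,2,3}.
\end{gather*}
We regard these as power series in $\xi,\eta$. After $z_2$ has been eliminated, their coefficients are Laurent polynomials in $z_1,z_3$. We write $\CT$ for the constant term, and $[\,\cdot\,]_+$ for the sum of the terms $z_1^az_3^{-b}$ with $a,b\ge1$.

\begin{lem}\label{orbit}
For $n\ge0$ and $x,y\ge1$ we have
\begin{equation}\label{gf}
\sum_{x',y'\ge1}W_n(x,y;x',y')\,A_{x'}(z_1)\bar A_{y'}(z_3)=\bigl[S^n\Psi_{x,y}\bigr]_+ .
\end{equation}
\end{lem}

\begin{proof}
Summing geometric series gives
\[
\xi A_1(z)+\sum_{s=1}^xA_s(z)=(1+z^{-1})A_x(z)-1,\qquad
\eta\bar A_1(z)+\sum_{s=1}^y\bar A_s(z)=(1+z)\bar A_y(z)-1 .
\]
Let $(a,b,c)$ be a permutation of $(1,2,3)$. Since $z_b=z_a^{-1}z_c^{-1}$, we have
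\[
(1+z_a^{-1})(1+z_c^{-1})+(1+z_a)(1+z_c)=S .
\]
Therefore
\[
\sum_{x',y'}W_1(x,y;x',y')A_{x'}(z_a)\bar A_{y'}(z_c)=S\,A_x(z_a)\bar A_y(z_c)-\bar A_{y+1}(z_c)-A_{x+1}(z_a).
\]
Take the alternating sum over $(a,b,c)$. The last two terms cancel, because each depends on one variable only. By induction on $n$ we obtain
\[
\sum_{x',y'}W_n(x,y;x',y')\Psi_{x',y'}=S^n\Psi_{x,y}.
\]
A monomial $z_1^{e_1}z_2^{e_2}z_3^{e_3}$ is retained by $[\,\cdot\,]_+$ if and only if $e_1>e_2>e_3$. As $A$ has only positive and $\bar A$ only negative powers, $[\Psi_{x',y'}]_+=A_{x'}(z_1)\bar A_{y'}(z_3)$.
\end{proof}

\begin{rem}\label{rem:bs}
The coefficient of $\xi^f\eta^gz_1^az_3^{-b}$ in \eqref{gf} is, for $a,b\ge1$,
\[
\sum_{q=-a}^{n+b}\det\left(\binom{n+x-1}{e_k-f-1},\ \binom{n}{e_k},\ \binom{n+y-1}{e_k+g+y}\right)_{k=1,2,3},
\]
where $(e_1,e_2,e_3)=(q+a,q,q-b)$. To recover $W_n$, multiply \eqref{gf} by $(1-\xi z_1)(1-\eta z_3^{-1})$ and use
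\[
z^a=\sum_{x'=1}^a(-1)^{a-x'}\binom{a-1}{x'-1}z(1+z)^{x'-1}
\]
for $z=z_1$ and $z=z_3^{-1}$. Only $a\le x+n$, $b\le y+n$ and $f,g\le n$ occur in the product. Finally expand in powers of $1+\xi$ and $1+\eta$. This shows that the number of walks with given length, end points and numbers of visits to $x=1$ and to $y=1$ is a binomial sum in these parameters.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:one}]
By Lemma~\ref{quad} it suffices to show $U_n(r,m)=T_n(r,m)$. For $r>n$ both sides vanish. For $r=n$ only the identity permutation contributes to \eqref{U}, and it gives $\binom{n+m}{m}$. For $r=0<n$ both sides vanish again, as the first two rows in \eqref{T} agree.

Let $1\le r<n$ and set $\xi=\eta=0$. Then
\[
\sum_{s=1}^{m+1}\Psi_{1,s}=D:=\det\bigl(z_k,\ 1,\ (1+z_k^{-1})^{m+1}\bigr)_{k=1,2,3}.
\]
The coefficient of $z^{-1}$ in every $\bar A_y(z)$ is $1$. By Lemmas~\ref{walk} and~\ref{orbit}, the coefficient of $z_3^{-1}$ in $S^{n-1}D$ therefore equals
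\[
\sum_{x\ge1}U_n(x,m)\,z_1(1+z_1)^{x-1}+(\text{non-positive powers of }z_1).
\]
We multiply by $(1+z_1)^{-r}$, expanded in negative powers of $z_1$, and take the constant term. The non-positive powers contribute nothing. The constant term of $z_1(1+z_1)^{x-1-r}$ is $1$ for $x=r$ and $0$ otherwise. Thus
\begin{equation}\label{ct}
U_n(r,m)=\CT\bigl(S^{n-1}D\,(1+z_1)^{-r}z_3\bigr).
\end{equation}
Since $r\le n-1$, the expression in brackets is a Laurent polynomial. It is obtained from $D$ by multiplying the rows by $(1+z_1)^{n-1-r}$, $(1+z_2)^{n-1}$ and $z_3(1+z_3)^{n-1}$. If we regard $z_1,z_2,z_3$ as independent, then \eqref{ct} is the sum over $q$ of the coefficients of $(z_1z_2z_3)^q$. This coefficient is the determinant in \eqref{T}. Its first column vanishes for $q\le0$, and its first row vanishes for $q>n-r$.
\end{proof}

\section{From one fixed entry to several}\label{sec:many}

A \emph{cut} of a word of length $n$ is an integer $c$ with $0\le c\le n$, thought of as the gap behind the $c$th letter. Its \emph{profile} consists of five numbers: $c$ itself, and the numbers of LR-maxima, LR-minima, RL-maxima and RL-minima of the whole word which lie among the first $c$ letters. We prove Theorem~\ref{th:many} in a stronger form which is suited to induction.

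\begin{lem}\label{profile}
Fix $d,h\ge0$. The number of Baxter permutations of size $n\ge1$ which contain the entries $(i_1,j_1),\dots,(i_d,j_d)$, and in which $h$ cuts have prescribed profiles, is a binomial sum in $n$, the $i_s$, the $j_s$ and the $5h$ numbers in the profiles.
\end{lem}

\noindent{\bf Outline of the proof of Lemma~\ref{profile}.}
For $d=0$ the profiles can be read off from a walk, so that Remark~\ref{rem:bs} applies (Step~1). For $d\ge1$ we apply Lemma~\ref{glue} at the highest fixed entry. The shuffle of the blocks is a lattice path, and every condition on a cut forces this path through boundedly many points (Step~2). The lower piece has $d-1$ fixed entries and the upper piece has none (Step~3).

\medskip

\noindent{\bf Proof of Lemma~\ref{profile} -- The details.}
We may distinguish finitely many cases defined by linear inequalities, and we may sum over a fixed number of auxiliary variables between $0$ and $n+1$. Both operations preserve binomial sums, and we use them freely. In particular, we may assume that $0$ and $n$ are among the prescribed cuts.

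\medskip

\noindent{\bf Step 1: No fixed entry.}
Let $X_t$ and $Y_t$ be the numbers of RL-minima and RL-maxima of the prefix $\sigma(1)\cdots\sigma(t)$. By the insertion rule for $\sigma^{-1}$, the map $\sigma\mapsto(X_t,Y_t)_{1\le t\le n}$ is a bijection onto the walks with $n-1$ steps which start in $(1,1)$. The letter $\sigma(t)$ is an LR-minimum if and only if $X_t=1$, and an LR-maximum if and only if $Y_t=1$.

The RL-minima of the prefix of length $t$ are $\sigma(t)$ and the first $X_t-1$ RL-minima of the preceding prefix. Hence, for $c<n$, the first $c$ letters contain $\min_{t>c}X_t-1$ RL-minima of $\sigma$. Likewise they contain $\min_{t>c}Y_t-1$ RL-maxima. For $c=n$ these numbers are $X_n$ and $Y_n$.

Split the time interval at the prescribed cuts. We sum over the following data for each piece of the walk: its first and last point, its numbers of visits to $x=1$ and $y=1$, and the minima of its two coordinates. The prescribed profiles are piecewise linear conditions on these data. So is the requirement that consecutive pieces be joined by a step.

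By taking differences, we may replace the prescribed minima of a piece by the conditions $x\ge a$ and $y\ge b$. After a translation, such pieces are counted by Remark~\ref{rem:bs}. (If $a>1$, there is no visit to $x=1$, and we sum over the number of visits to $x=a$; similarly if $b>1$.) This proves the lemma for $d=0$.

\medskip

\noindent{\bf Step 2: Cuts in a shuffle.}
Fix Baxter words $\alpha,\beta$ as in Lemma~\ref{glue}. Read the blocks of $\sigma$ from left to right, and take an east step for a block of $\alpha$, a north step for a block of $\beta$, and a diagonal step for $p$. In this way the Baxter words $\sigma$ correspond to the paths from $(0,0)$ to $(\ell+1+\ell',m+1+m')$ whose only diagonal step leads from $(\ell,m)$ to $(\ell+1,m+1)$. The numbers $\ell,\ell',m,m'$ are given by the profiles of the last cuts of $\alpha$ and $\beta$.

Let $L(c')$ and $R(c')$ be the numbers of LR-maxima and RL-maxima of $\alpha$ among its first $c'$ letters. Then $p$ precedes the cut $c'$ if and only if $R(c')>0$. Let $a^-$ be the number of blocks of $\alpha$ completed before this cut, and $a^+$ the number of blocks begun before it. We have
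\[
(a^-,a^+)=\begin{cases}\bigl(L(c'+1)-1,\ L(c')\bigr)&\text{if }R(c')=0,\\[2pt]
\bigl(L(c')-1+R(c'),\ L(c')+R(c'-1)\bigr)&\text{if }R(c')>0.\end{cases}
\]
Define $b^\pm$ in the same way for a cut $c''$ of $\beta$, using minima. The pair $(c',c'')$ is induced by a cut $c$ of $\sigma$ if and only if the following two conditions hold:
\begin{itemize}
\item $a^-=a^+$ or $b^-=b^+$;
\item the path contains $(a^-,b^-)$ and $(a^+,b^+)$.
\end{itemize}
In this case $c=c'+c''$ if $R(c')=0$, and $c=c'+c''-1$ otherwise.

Now suppose that the path begins with exactly $e$ east steps. The LR-maxima of $\sigma$ are those of $\beta$ together with the first $e$ of $\alpha$. So the number of them before the cut $c$ is $\min(e,L(c'))$ plus the number of LR-maxima of $\beta$ before $c''$. By symmetry, the other three kinds of records are given in the same way by the initial run of north steps and the final runs of east and north steps. (RL-records are counted behind the cut and subtracted from their total.) Thus the profile of $c$ is a piecewise linear function of the four run lengths and of the profiles of $c'$, $c''$ and the two last cuts.

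The initial east run has length $e$ if and only if the path contains $(e,0)$ but not $(e+1,0)$, and similarly for the other runs. By inclusion--exclusion, the number of paths with prescribed runs which induce a fixed number of given pairs $(c',c'')$ is therefore a signed sum of numbers of paths through boundedly many given points.

Such a number is zero unless the points lie in the rectangles $[0,\ell]\times[0,m]$ and $[\ell+1,\ell+1+\ell']\times[m+1,m+1+m']$ and can be listed so that both coordinates weakly increase. In that case it is a product of binomial coefficients, one for each segment. Hence the number of these paths is a binomial sum in the run lengths and in the profiles of $\alpha$ and $\beta$ at the cuts $c',c'\pm1$ and $c'',c''\pm1$ (as far as these exist) and at the last cuts. It does not depend on $\alpha$ and $\beta$ in any other way.

\medskip

\noindent{\bf Step 3: The induction.}
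Let $d\ge1$. After distinguishing cases, we may assume $j_1<\dots<j_d$. Put $p=j_d$, so that $\alpha$ has size $p$ and $\beta$ has size $n-p+1$. Add the cuts $i_s-1$ and $i_s$, for $1\le s\le d$, to the prescribed ones. We sum over the cuts of $\alpha$ and $\beta$ induced by all these cuts, over the profiles listed at the end of Step~2, and over the four run lengths.

By Step~2, the prescribed profiles of $\sigma$ become piecewise linear conditions on the summation variables. We have $\sigma(i_d)=p$ if and only if both induced cuts advance by one when we pass from $i_d-1$ to $i_d$. For $s<d$, we have $\sigma(i_s)=j_s$ if and only if the induced cut of $\alpha$ advances by one when we pass from $i_s-1$ to $i_s$, say to $i'_s$, and $\alpha(i_s')=j_s$.

By Lemma~\ref{glue}, the summand is now a product of three numbers. The number of choices for $\alpha$ is a binomial sum by the induction hypothesis. The number of choices for $\beta$ is one by Step~1, and the number of paths is one by Step~2. \qed

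\begin{proof}[Proof of Theorem~\ref{th:many}]
The first assertion is the case $h=0$ of Lemma~\ref{profile}. Let $\pi$ have size $d$. Summing over all $i_1<\dots<i_d$ and all $j_1,\dots,j_d$ ordered like $\pi$, we see that $\sum_\sigma\occ_\pi(\sigma)$ is a binomial sum in $n$. If we group $q$-tuples of occurrences according to the pattern of their union, then $\occ_\pi^q$ becomes a fixed linear combination of functions $\occ_\rho$. The claim now follows from the theorem of \cite{BLS} quoted in the introduction.
\end{proof}

\section{The proofs of Theorem~\ref{th:order} and Theorem~\ref{th:limit}}\label{sec:asym}

In this section $c$ and $C$ denote positive constants whose values may change. Put
\[
\tau_n(r,m)=2^{r-m}8^{-n}\,T_n(r,m).
\]
These numbers are non-negative by \eqref{U}. With indices taken modulo $4$, Theorem~\ref{th:one} reads
\begin{equation}\label{tautrace}
N(n_1,n_2,n_3,n_4)=8^{n-1}\sum_{r_1,\dots,r_4}\ \prod_{k=1}^4\tau_{n_k}(r_k,r_{k+1}).
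\end{equation}

For a function $w$ of one variable we write
\begin{equation}\label{three}
\{w\}=(z_2-z_3)w(z_1)+(z_3-z_1)w(z_2)+(z_1-z_2)w(z_3).
\end{equation}
This is $\Delta(z)=(z_1-z_2)(z_1-z_3)(z_2-z_3)$ times a second divided difference. If $w$ is analytic on the convex hull of the $z_k$, the Hermite--Genocchi formula gives
\begin{equation}\label{HG}
\{w\}=\Delta(z)\int w''(\lambda_1z_1+\lambda_2z_2+\lambda_3z_3)\,d\lambda_1d\lambda_2,
\end{equation}
where the integral is over $\lambda_k\ge0$ with $\lambda_1+\lambda_2+\lambda_3=1$. Let
\[
f(z)=\Bigl(\frac{1+z}{2}\Bigr)^{-r},\qquad g(z)=\Bigl(\frac{1+z^{-1}}{2}\Bigr)^{m+1}.
\]
Then $D=2^{m+1}\{g\}$, and the antisymmetrisation of $f(z_1)z_3$ is $-\{f\}/6$. So \eqref{ct} becomes
\begin{equation}\label{sym}
\tau_n(r,m)=-\frac1{24}\CT\bigl((S/8)^{n-1}\{f\}\{g\}\bigr)\qquad(1\le r<n).
\end{equation}

\begin{lem}\label{upper}
For all $n,r,m\ge0$ we have
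\[
\tau_n(r,m)\le C\,\frac{(r+1)^2(m+1)^2}{(n+1)^4}\exp\Bigl(-c\,\frac{r+m}{\sqrt{n+1}}\Bigr).
\]
\end{lem}

\begin{proof}
For $r=n$ we have $\tau_n(n,m)=4^{-n}2^{-m}\binom{n+m}{m}\le(3/4)^{n+m}$, which is enough. In all other cases with $\tau_n(r,m)\ne0$ we have $1\le r<n$.

Let $\varepsilon=n^{-1/2}$. The constant term of a Laurent polynomial is its mean value over any torus $z_k=\rho_ke^{\ii\theta_k}$, $z_1z_2z_3=1$, with fixed radii $\rho_k$. We take $|\theta_k|\le\pi$ and $e^{-2\varepsilon}\le\rho_k\le e^{\varepsilon}$. Put $\theta=\max_k|\theta_k|$ and $s=\theta+\varepsilon$, so that $|z_k-1|\le Cs$. Also put
\[
h_k=\frac{|1+z_k|}{1+\rho_k}\le e^{-c\theta_k^2},\qquad h=\min_kh_k .
\]
We have $\prod_k\frac{1+\rho_k}{2}=\prod_k\cosh(\frac12\log\rho_k)\le e^{C/n}$. Moreover, any two of the $|\theta_k|$ include one of size at least $\theta/2$. Since $r\le n-1$, it follows that
\begin{equation}\label{gauss}
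|S/8|^{n-1}h^{-r}\le C(h_1h_2h_3)^{n-1}h^{-r}\le Ce^{-cn\theta^2}.
\end{equation}
We also note that
\begin{equation}\label{fg}
|f(z_k)|\le h^{-r}\Bigl(\frac{1+\rho_k}{2}\Bigr)^{-r},\qquad|g(z_k)|\le\Bigl(\frac{1+\rho_k^{-1}}{2}\Bigr)^{m+1}.
\end{equation}

Fix $R\ge1$. We claim that, on each of these tori and with $C$ depending on $R$,
\begin{equation}\label{small}
\begin{aligned}
|\{f\}|&\le Cs^3(r+1)^2h^{-r}&&\text{if }r\le R\sqrt n,\\
|\{g\}|&\le Cs^3(m+1)^2&&\text{if }m\le R\sqrt n.
\end{aligned}
\end{equation}
Indeed, $|f|\le2$ on the disc $|z-1|\le1/(2r+2)$. By Cauchy's estimate, $|f''|\le C(r+1)^2$ on the concentric disc of half the radius. If all $z_k$ lie in the smaller disc, we use \eqref{HG}. Otherwise $(r+1)s\ge c$, and \eqref{three} and \eqref{fg} give $|\{f\}|\le Csh^{-r}\le Cs^3(r+1)^2h^{-r}$. The argument for $g$ is the same, with $m$ in place of $r$.

If $r>\sqrt n$, we split $\{f\}$ into the three terms in \eqref{three}. Now $(r+1)s\ge1$. So on a torus with $\rho_k=e^\varepsilon$, the term containing $f(z_k)$ has modulus at most
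\[
Cs^3(r+1)^2h^{-r}e^{-cr\varepsilon}
\]
by \eqref{fg}. If $m>\sqrt n$, we split $\{g\}$ likewise. For $\rho_k=e^\varepsilon$ the term containing $g(z_k)$ has modulus at most $Cs^3(m+1)^2e^{-cm\varepsilon}$.

In this way \eqref{sym} becomes a sum of at most nine constant terms of Laurent polynomials. Each of them requires $\rho_k=e^\varepsilon$ for at most two indices $k$, so we can use the radii $e^\varepsilon,e^\varepsilon,e^{-2\varepsilon}$ in a suitable order. For a factor which has not been split we use \eqref{small} with $R=1$. By \eqref{gauss}, each constant term is at most
\[
C(r+1)^2(m+1)^2e^{-c(r+m)\varepsilon}\int_{[-\pi,\pi]^2}s^6e^{-cn\theta^2}\,d\theta_1d\theta_2 ,
\]
and the integral is $O(n^{-4})$.
\end{proof}

The function $F(u,v)=\kappa_1(u,v)/(uv)^2$ extends to a positive continuous function on $[0,\infty)^2$, with $F(0,0)=1/2$.

\begin{lem}\label{asym}
Let $n\to\infty$, $r\ge1$, $m\ge0$, and suppose that $r/\sqrt n\to u$ and $m/\sqrt n\to v$, where $u,v\in[0,\infty)$. Then
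\[
\frac{n^4\,\tau_n(r,m)}{r(r+1)(m+1)(m+4)}\longrightarrow\frac{2}{\sqrt3\,\pi}\,F(u,v).
\]
\end{lem}

\begin{proof}
We evaluate \eqref{sym} on the unit torus, with $z_k=e^{\ii\phi_k/\sqrt n}$ and $\phi_1+\phi_2+\phi_3=0$. By \eqref{gauss} and \eqref{small}, dominated convergence applies. Write $|\phi|^2=\sum_k\phi_k^2$. For fixed $\phi$ we have
\[
(S/8)^{n-1}\to e^{-|\phi|^2/8},\qquad n^3\Delta(z)^2\to-\Delta(\phi)^2 .
\]
Let $E_u(t)=e^{-\ii ut/2}$, $z=\sum_k\lambda_kz_k$ and $t=\sum_k\lambda_k\phi_k$. Differentiating twice, we find that uniformly in $\lambda$
\[
\frac{4f''(z)}{r(r+1)}\to E_u(t),\qquad\frac{4g''(z)}{(m+1)(m+4)}\to E_v(t).
\]
By \eqref{HG}, the limit in the lemma exists and equals
\[
G(u,v)=\frac1{24\cdot16\cdot4\pi^2}\int_{\mathbb R^2}e^{-|\phi|^2/8}\Delta(\phi)^2H_u(\phi)H_v(\phi)\,d\phi_1d\phi_2,
\]
where $H_u(\phi)=\int E_u(\sum_k\lambda_k\phi_k)\,d\lambda_1d\lambda_2$. The function $G$ is continuous, so it suffices to evaluate it for $u,v>0$.

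We apply \eqref{HG} once more, now at the points $\phi_k$. This gives $\Delta(\phi)H_u(\phi)=-4u^{-2}\{E_u\}$. Using the symmetry in $\phi_1,\phi_2,\phi_3$, we obtain
\begin{multline*}
u^2v^2G(u,v)=\frac1{96\pi^2}\int_{\mathbb R^2}e^{-|\phi|^2/8}\Bigl(3(\phi_2-\phi_3)^2e^{-\ii(u+v)\phi_1/2}\\
+6(\phi_2-\phi_3)(\phi_3-\phi_1)e^{-\ii(u\phi_1+v\phi_2)/2}\Bigr)d\phi_1d\phi_2 .
\end{multline*}
The weight $e^{-|\phi|^2/8}$ has total mass $8\pi/\sqrt3$. After normalisation it is the Gaussian distribution with $\mathbb E\,\phi_k\phi_l=4\delta_{kl}-4/3$. For linear forms $L,L_1,L_2$ in $\phi$ we have
\[
\mathbb E\bigl[L_1L_2e^{-\ii L}\bigr]=\bigl(\mathbb E[L_1L_2]-\mathbb E[L_1L]\,\mathbb E[L_2L]\bigr)e^{-\mathbb E[L^2]/2}.
\]
Hence the two terms in the large bracket have the expectations
\[
24\,e^{-(u+v)^2/3}\qquad\text{and}\qquad24(uv-1)e^{-(u^2-uv+v^2)/3}.
\]
Their sum is $24\kappa_1(u,v)$, and so $u^2v^2G(u,v)=2\kappa_1(u,v)/(\sqrt3\,\pi)$.
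\end{proof}

We record two consequences. First, $B_n=T_{n+1}(1,0)$ by \eqref{U}, so that Lemma~\ref{asym} gives the known estimate
\begin{equation}\label{Bn}
B_n\sim\frac{32\cdot8^n}{\sqrt3\,\pi\,n^4}.
\end{equation}
Second, we have
\begin{equation}\label{lower}
\tau_n(r,m)\ge c\,\frac{(r+1)^2(m+1)^2}{(n+1)^4}
\end{equation}
whenever $m\le\sqrt{n+1}$ and either $r=n=0$, or $n\ge1$ and $1\le r\le\sqrt{n+1}$. For large $n$ this follows from Lemma~\ref{asym} by compactness, because $F$ is positive. For the finitely many remaining cases it suffices that $T_n(r,m)>0$. This is clear for $n=0$. For $n\ge1$ it holds because $1\,2\cdots(r-1)\,n\,(n-1)\cdots r$ is a Baxter permutation with $r$ LR-maxima.

\begin{proof}[Proof of Theorem~\ref{th:order}]
Let $\nu_k=n_k+1$ and $\mu_k=\min(\nu_{k-1},\nu_k)$. We claim that
\begin{equation}\label{prod}
\sum_{r_1,\dots,r_4}\ \prod_{k=1}^4\tau_{n_k}(r_k,r_{k+1})\asymp\prod_{k=1}^4\nu_k^{-4}\mu_k^{5/2}.
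\end{equation}
For the upper bound we insert Lemma~\ref{upper}. The sum then factors, and
\[
\sum_{r_k\ge0}(r_k+1)^4e^{-cr_k/\sqrt{\mu_k}}\le C\mu_k^{5/2}.
\]
For the lower bound we keep only $r_k=0$ if $n_k=0$, and only $1\le r_k\le\sqrt{\mu_k}$ otherwise. Then \eqref{lower} applies to all four factors, and the sum of $(r_k+1)^4$ over this range is at least $c\mu_k^{5/2}$. This proves \eqref{prod}.

Put $i'=n+1-i$ and $j'=n+1-j$. We have $\mu_k\asymp\nu_{k-1}\nu_k/(\nu_{k-1}+\nu_k-1)$, and the four denominators are $j,i,j',i'$. So the right-hand side of \eqref{prod} is of order $\nu_1\nu_2\nu_3\nu_4\,(iji'j')^{-5/2}$. Together with \eqref{tautrace} and \eqref{Bn}, this gives \eqref{order1}.

Now let $i\le j\le(n+1)/2$. Then $\nu_1$ runs from $1$ to $i$, and
\[
\nu_2=i+1-\nu_1,\qquad \nu_3=j'+1-\nu_2,\qquad\nu_4=j+1-\nu_1 .
\]
Since $j,j'\ge i$, we have $j\nu_2/i\le\nu_4\le j$ and $j'\nu_1/i\le\nu_3\le j'$. Hence the sum of $\nu_1\nu_2\nu_3\nu_4$ over $\nu_1$ is of order $i^3jj'$. As $i'\asymp j'\asymp n$, summing \eqref{order1} yields \eqref{order2}.
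\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $n_k/n\to t_k>0$. The terms of \eqref{tautrace} with some $r_k=0$ vanish for large $n$. We write the remaining sum as $n^2$ times an integral over $u\in(0,\infty)^4$, with $r_k=\lceil u_k\sqrt n\,\rceil$. Since $\kappa_t(u,v)=t^{-4}u^2v^2F(u/\sqrt t,v/\sqrt t)$, Lemma~\ref{asym} gives
\[
n^2\tau_{n_k}(r_k,r_{k+1})\longrightarrow\frac{2}{\sqrt3\,\pi}\,\kappa_{t_k}(u_k,u_{k+1}).
\]
Lemma~\ref{upper} provides an integrable majorant. In view of \eqref{Bn} and
\[
\frac18\Bigl(\frac{2}{\sqrt3\,\pi}\Bigr)^4\frac{\sqrt3\,\pi}{32}=\frac{\sqrt3}{144\,\pi^3},
\]
this proves \eqref{limit1}.

Next let $(i/n,j/n)\to(x,y)\in(0,1)^2$. The number $n\,\PP_n(\sigma(i)=j)$ is the integral over $z\in[0,1]$ of $n^2N(n_1,n_2,n_3,n_4)/B_n$. Here $n_1=\lfloor nz\rfloor$, the other $n_k$ are given by \eqref{ij}, and $N=0$ if one of them is negative. The integrand is uniformly bounded by \eqref{order1}. For $\max(0,x+y-1)<z<\min(x,y)$ it tends to $J(z,x-z,1-x-y+z,y-z)$ by \eqref{limit1}. Outside the closure of this interval it is eventually zero. This proves \eqref{limit2} in the open square. If $(x,y)$ lies on an open side, then $n\,\PP_n(\sigma(i)=j)\to0$ by \eqref{order2} and symmetry.

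As \eqref{limit2} holds along every sequence which converges to a point other than a corner, a diagonal argument shows that $p$ is continuous at all such points. The estimate for $p$ is the limit of \eqref{order2}. Finally, the step functions $n\,\PP_n(\sigma(\lceil nx\rceil)=\lceil ny\rceil)$ are probability densities on the unit square. By \eqref{order2} they are at most a constant divided by the distance from $(x,y)$ to the nearest corner. This bound is integrable, and therefore $p$ has integral $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} N. Bonichon, M. Bousquet-M\'elou and \'E. Fusy, Baxter permutations and plane bipolar orientations, \emph{S\'em. Lothar. Combin.} {\bf 61A}, Art. B61Ah.

\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler, Permutons, arXiv:2611.12104.

\bibitem{BHSY} J. Borga, N. Holden, X. Sun and P. Yu, Baxter permuton and Liouville quantum gravity, \emph{Probab. Theory Related Fields} {\bf 186} (2023), 1225--1273.

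\bibitem{BM} J. Borga and M. Maazoun, Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes, \emph{Ann. Probab.} {\bf 50} (2022), 1359--1417.

\bibitem{BLS} A. Bostan, P. Lairez and B. Salvy, Multiple binomial sums, \emph{J. Symbolic Comput.} {\bf 80} (2017), 351--386.

\bibitem{Bou} M. Bousquet-M\'elou, Four classes of pattern-avoiding permutations under one roof: generating trees with two labels, \emph{Electron. J. Combin.} {\bf 9}(2) (2003), R19.

\bibitem{BFR} M. Bousquet-M\'elou, \'E. Fusy and K. Raschel, Plane bipolar orientations and quadrant walks, \emph{S\'em. Lothar. Combin.} {\bf 81} (2020); arXiv:1905.04256.

\bibitem{CGHK} F. R. K. Chung, R. L. Graham, V. E. Hoggatt, Jr. and M. Kleiman, The number of Baxter permutations, \emph{J. Combin. Theory Ser. A} {\bf 24} (1978), 382--394.

\bibitem{Dilks} K. Dilks, Quarter-turn Baxter permutations, arXiv:1710.07007.

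\bibitem{DP} T. Dokos and I. Pak, The expected shape of random doubly alternating Baxter permutations, \emph{Online J. Anal. Comb.} {\bf 9} (2014); arXiv:1401.0770.

\bibitem{FFNO} S. Felsner, \'E. Fusy, M. Noy and D. Orden, Bijections for Baxter families and related objects, \emph{J. Combin. Theory Ser. A} {\bf 118} (2011), 993--1020.

\bibitem{GZ} I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} {\bf 115} (1992), 27--31.

\bibitem{MP} S. Miner and I. Pak, The shape of random pattern-avoiding permutations, \emph{Adv. in Appl. Math.} {\bf 55} (2014), 86--130.

\end{thebibliography}

\end{document}
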